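\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rt}{rt}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A Short Proof of the Local-to-Global Theorem\\ for Directed Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akmal and Wein showed that if every 11 nodes of a weighted directed graph lie on a common shortest path, then all of the nodes lie on one shortest \emph{roundtrip}: a shortest $st$-path together with a shortest $ts$-path. Their proof classifies shortest paths into three types and reroutes them through a five-case analysis.

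We prove the theorem in under a page, with 6 in place of 11. We take $s$ and $t$ to maximize $\dist(s,t)+\dist(t,s)$, and the result follows from one inequality, with no rerouting.

The same choice gives a short proof of the version for collections of paths, which arises in the \textsf{$k$-Shortest Paths with Congestion $c$} problem, again with the constant 6. In an appendix, not needed for either proof, we show that the best constant in the first theorem is exactly 4.
\end{abstract}

\section{Introduction}

Suppose that any few nodes of a graph can be visited by a single shortest path. What does this say about the graph as a whole? In a directed acyclic graph (DAG), the work of Amiri and Wargalla \cite{AmW20} shows that if every 3 nodes lie on a shortest path, then all nodes do. Akmal and Wein \cite{AkW23} obtained the same conclusion for undirected graphs from sets of 4 nodes. They also observed that no constant works for general directed graphs, and found the right substitute, which is their main theorem.\footnote{We make two conventions explicit. The hypothesis covers sets of \emph{at most} 11 nodes, so that it is not vacuous in small graphs. Also, a single shortest path counts as a cover, as in \cite[Lemma 2.8]{AkW23}. This matters only if the graph is not strongly connected, since otherwise we can add any shortest return path. Statement numbers for \cite{AkW23} refer to the arXiv version.}

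We say that a directed graph has a \emph{roundtrip cover} if its nodes all lie on one shortest path, or all lie on the union of a shortest $st$-path and a shortest $ts$-path for some nodes $s,t$.

\begin{theorem}[{\cite[Theorem 1.3]{AkW23}}]\label{thm:old}
If every set of at most 11 nodes in a weighted directed graph $G$ lies on a shortest path, then $G$ has a roundtrip cover.
\end{theorem}

The arguments for DAGs and undirected graphs each take a few paragraphs. The proof of Theorem~\ref{thm:old} in \cite{AkW23}, which is the only earlier proof we know of, takes many pages of casework.

\subsection{Structural Results}

This paper is motivated by the following question:
\begin{center}
\emph{Can the directed theorem be proved as easily as the undirected one?}
\end{center}
We show that it can, and the simpler argument also lowers the constant.

\begin{theorem}[Directed graphs]\label{thm:main}
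If every set of at most 6 nodes in a weighted directed graph $G$ lies on a shortest path, then $G$ has a roundtrip cover.
\end{theorem}

We use the constant 6 because it gives the shortest proof. Appendix~\ref{app:four} shows, with some extra casework, that 4 suffices and 3 does not.

\subsection{Congested Shortest Paths}

Akmal and Wein derive Theorem~\ref{thm:old} from a statement about rerouting a given collection of paths by \emph{subpath swaps} (defined in Section~\ref{sec:swap}). We do not need such a statement to prove Theorem~\ref{thm:main}, but our method gives it as well.

\begin{theorem}[Collections of paths]\label{thm:gen}
Let $W$ be a set of nodes and $\cR$ a collection of shortest paths in a weighted directed graph. Suppose that the property
\begin{center}
\hfill every set of at most 6 nodes of $W$ lies on a path of $\cR$ \hfill $(\dagger)$
\end{center}
holds initially and after any sequence of at most $2|W|$ subpath swaps. Then some sequence of at most $2|W|$ subpath swaps produces a collection in which either:
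\begin{enumerate}
\item one path contains $W$, or
\item there are nodes $s,t\in W$, a path $P$ visiting $s$ before $t$, and a path $P'$ visiting $t$ before $s$, such that $P[s,t]\cup P'[t,s]$ contains $W$.
\end{enumerate}
\end{theorem}

The corresponding statement \cite[Lemma 2.8]{AkW23} uses 11 nodes and $O(n^3)$ swaps in an $n$-node graph. Its wording also asks that $s$ and $t$ be the outermost nodes of $W$ on the \emph{whole} paths $P$ and $P'$. That clause cannot always be met (see Appendix~\ref{app:counter}), so we state it for subpaths. The correction does not affect the consequences drawn in \cite{AkW23}.

In the \textsf{$k$-Shortest Paths with Congestion $c$} (\textsf{$(k,c)$-SPC}) problem \cite{AmW20}, one must join $k$ given terminal pairs by shortest paths so that no node is used more than $c$ times. Write $d=k-c$, and call a node \emph{max-congestion} if it is used exactly $c$ times. The next result improves the threshold $k>11d$ of \cite[Lemma 2.9]{AkW23}.

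\begin{corollary}\label{cor:spc}
If $k>6d$, then every solvable instance of \textsf{$(k,c)$-SPC} on a directed graph has a solution in which at most two of the paths together contain all max-congestion nodes.
\end{corollary}

\paragraph*{Related Work}
The undirected theorem is close to Menger's classical result that a metric space embeds isometrically in the line if all of its subsets of at most four points do \cite{Men28}; see \cite{Sza17} for later work in this direction. The case $c=1$ of \textsf{$(k,c)$-SPC} is the disjoint shortest paths problem. Recent preprints solve it on directed graphs in polynomial time for every fixed $k$ \cite{Ami26,CQW26,LRS26}. Our proofs use none of these results.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and edge weights are positive, so a walk from $u$ to $v$ of length $\dist(u,v)$ is a shortest path. If a path $Q$ visits $u$ and then $v$, we write $Q[u,v]$ for the part of $Q$ between them. The \emph{interval} $I(a,b)$ is the set of nodes that lie on at least one shortest $ab$-path.

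\begin{observation}[Intervals]\label{obs:int}
Let $a,b$ be distinct nodes with $\dist(a,b)<\infty$.
\begin{enumerate}
\item[(i)] If a shortest path $Q$ visits $a$ before $b$, then the nodes of $Q$ in $I(a,b)$ are exactly the nodes of $Q[a,b]$.
\item[(ii)] If every two (possibly equal) nodes of a set $X$ lie on a common shortest $ab$-path, then some shortest $ab$-path contains $X$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), $Q[a,b]$ is a shortest $ab$-path, while any other node $x$ of $Q$ has $\dist(a,x)>\dist(a,b)$ or $\dist(x,b)>\dist(a,b)$.

For (ii), sort $X\cup\{a,b\}$ by distance from $a$. Consecutive nodes $x,y$ lie on a common shortest $ab$-path, so $\dist(x,y)=\dist(a,y)-\dist(a,x)$. Joining consecutive nodes by shortest paths therefore gives a walk from $a$ to $b$ of length $\dist(a,b)$.
\end{proof}

\subsection{Reduction to Strongly Connected Graphs}\label{sec:strong}

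Fix a number $L$ larger than the total edge weight of $G$. Whenever $v$ is unreachable from $u$ in $G$, add an edge $(u,v)$ of weight $L$. Old shortest paths remain shortest. All distances are now at most $L$, so the only new shortest paths are the added edges themselves.

If a roundtrip cover of the new graph uses an added edge as one of its two paths, then the other path contains every node. A shortest path containing every node lies in $G$, unless $G$ has at most two nodes, in which case Theorem~\ref{thm:main} is trivial. Theorem~\ref{thm:gen} concerns only the paths of $\cR$, and is unaffected by the added edges. \emph{We therefore assume from now on that $G$ is strongly connected and has at least two nodes.}

\subsection{Subpath Swapping}\label{sec:swap}

The following operation from \cite{AmW20,AkW23} is used only for collections of paths. If two paths $P,Q\in\cR$ both visit $u$ before $v$, a \emph{subpath swap} exchanges $P[u,v]$ and $Q[u,v]$. The two paths keep their endpoints and remain shortest, and each node lies on as many paths as before. We keep the names $P$, $Q$ and $\cR$ after a swap.

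\subsection{Organization}

Section~\ref{sec:tech} explains the idea of the proof. Section~\ref{sec:dir} proves Theorem~\ref{thm:main}, and Section~\ref{sec:coll} proves Theorem~\ref{thm:gen} and Corollary~\ref{cor:spc}. Appendix~\ref{app:counter} discusses the endpoint clause, and Appendix~\ref{app:four} finds the best constant in Theorem~\ref{thm:main}.

\section{Technical Overview}\label{sec:tech}

\subsection{Prior Work}

The proofs for DAGs and undirected graphs begin by naming the two ends of the final path. In a DAG, these are the first and last nodes in topological order. In an undirected graph, they are two nodes at maximum distance. The other nodes are then inserted between them.

Akmal and Wein point out that maximizing $\dist(a,b)$ fails in directed graphs, because a shortest path that visits $b$ before $a$ may extend beyond both nodes. They work without fixed ends, and enlarge a path one node at a time. Each step classifies the current path as trivial, reversing or non-reversing, and then finds ``critical nodes'' which force another path into a usable order.

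\subsection{Our Approach}

We return to the extremal choice from their undirected proof, but apply it to the \emph{roundtrip distance} of Cowen and Wagner \cite{CW99},
\[
\rt(a,b)=\dist(a,b)+\dist(b,a).
\]
A shortest path may still extend beyond a pair $a,b$ that maximizes $\rt$. However, if it visits $a$ before $b$, then its two overhanging pieces fit on a single shortest path from $b$ back to $a$. So every shortest path through $a$ and $b$ is part of a shortest roundtrip between these same two nodes.

This leaves two candidate covers: put all of $I(a,b)$ on the way out and the rest on the way back, or put all of $I(b,a)$ on the way back and the rest on the way out. If a candidate fails, then two nodes witness the failure. A shortest path through $a$, $b$ and both pairs of witnesses shows that the candidates cannot both fail. This accounts for the constant 6.

\section{Directed Graphs}\label{sec:dir}

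A \emph{farthest pair} of a node set $W$ is a pair of distinct nodes $a,b\in W$ that maximizes $\rt(a,b)$. This notion is symmetric in $a$ and $b$. For Theorem~\ref{thm:main} we only need the case $W=V(G)$.

\begin{lemma}[Closing Lemma]\label{lem:close}
Let $a,b$ be a farthest pair of $W$, and let $Q$ be a shortest path visiting $a$ before $b$. Let $u$ and $v$ be the first and last nodes of $W$ on $Q$. Then the walk consisting of $Q[b,v]$, a shortest $vu$-path, and $Q[u,a]$ is a shortest $ba$-path.
\end{lemma}

\begin{proof}
Its length is $\rt(u,v)-\dist(a,b)\le \rt(a,b)-\dist(a,b)=\dist(b,a)$.
\end{proof}

Once $a$ and $b$ are fixed, we call a shortest path containing both of them \emph{forward} if it visits $a$ before $b$, and \emph{backward} otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a,b$ be a farthest pair of $V(G)$. Either every two nodes lie on a common forward path, or every two nodes lie on a common backward path. Indeed, if no forward path contains $x,y$ and no backward path contains $x',y'$, then no shortest path contains $a,b,x,y,x',y'$. Exchanging $a$ and $b$ if necessary, assume that every two nodes $x,y$ lie on a forward path $Q$.

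We apply Observation~\ref{obs:int}(i) to $Q$. If $x$ and $y$ are both in $I(a,b)$, then they lie on the shortest $ab$-path $Q[a,b]$. If neither is in $I(a,b)$, then they lie outside $Q[a,b]$, so the Closing Lemma puts them on a common shortest $ba$-path.

By Observation~\ref{obs:int}(ii), one shortest $ab$-path contains all of $I(a,b)$, and one shortest $ba$-path contains all of the remaining nodes.
\end{proof}

The same proof gives the undirected theorem \cite[Theorem 1.2]{AkW23}. There, any shortest path through $a,b,x,y$ can be read forward, so 4 nodes suffice. Moreover $I(b,a)=I(a,b)$, so the first path already contains every node.

\section{Collections of Paths}\label{sec:coll}

To prove Theorem~\ref{thm:gen}, we must assemble the roundtrip from pieces of the paths in $\cR$.

\subsection{Sweeps}

We collect nodes one at a time, using a variant of the procedure of Amiri and Wargalla \cite{AmW20}.

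\begin{definition}[Sweep]
Let $\cF\subseteq\cR$, and let $v_0,\dots,v_\ell$ be a list of distinct nodes. A \emph{sweep} of this list in $\cF$ has stages $j=0,\dots,\ell-1$. In stage $j$, choose a path $Q\in\cF$ that visits $v_0,v_j,v_{j+1}$ in this order. If there is none, the sweep stops, and is \emph{stuck} at $v_j,v_{j+1}$. Otherwise, if $j>0$ and the previous stage chose a path $P\ne Q$, swap $P[v_0,v_j]$ and $Q[v_0,v_j]$.
\end{definition}

By induction, at the end of stage $j$ the chosen path visits all of $v_0,\dots,v_{j+1}$ in order.

\subsection{Proof of Theorem~\ref{thm:gen}}

The case $|W|\le1$ is immediate. Otherwise, let $a,b$ be a farthest pair of $W$. When we sort nodes by distance, ties are broken arbitrarily.

\paragraph*{Step 1: Collect One Interval}
Sweep $W\cap I(a,b)$, sorted by distance from $a$, in the forward paths of $\cR$. Then sweep $W\cap I(b,a)$, sorted by distance from $b$, in the backward paths. By Observation~\ref{obs:int}(i), all swaps take place between $a$ and $b$. Hence forward paths stay forward, backward paths stay backward, and neither sweep disturbs the other.

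Suppose the first sweep is stuck at $x,y$ and the second at $x',y'$. By Observation~\ref{obs:int}(i), a forward path containing $x,y$ would visit $a,x,y$ in this order, so $\cR$ has no such path. Likewise, $\cR$ has no backward path containing $x',y'$. This contradicts $(\dagger)$ for $\{a,b,x,y,x',y'\}$. So one of the sweeps finishes, and by symmetry we may assume it is the sweep of $W\cap I(a,b)$.

\paragraph*{Step 2: Continue Until Stuck}
Put $y_0=b$, and let $y_1,\dots,y_m$ be the nodes of $W\setminus I(a,b)$ sorted by distance from $b$. Append $y_1,\dots,y_m$ to the list of the finished sweep, and continue that sweep, now in all of $\cR$. If it finishes, we have outcome~1.

Otherwise, it is stuck at $y_i,y_{i+1}$ for some $0\le i<m$. We then have a path $P\in\cR$ such that $P[a,y_i]$ contains $W\setminus\{y_{i+1},\dots,y_m\}$, and
\begin{equation}\label{eq:stuck}
\text{no path of $\cR$ visits $a,y_i,y_{i+1}$ in this order.}
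\end{equation}

\paragraph*{Step 3: Collect the Rest}
Let $\cF$ consist of the paths of $\cR$ that contain $T=\{a,b,y_i,y_{i+1}\}$. Like the critical nodes of \cite{AkW23}, the nodes of $T$ force an order on these paths.

\begin{claim}\label{claim:order}
Each $Q\in\cF$ visits those of $y_{i+1},\dots,y_m,a$ that it contains in the listed order, and $Q[y_{i+1},a]$ contains neither $b$ nor $y_i$.
\end{claim}

\begin{proof}
Whether $Q$ is forward or backward, the Closing Lemma extends the part of $Q$ between its first and last nodes of $W$ to a closed walk made of a shortest $ab$-path and a shortest $ba$-path. The nodes $y_1,\dots,y_m$ avoid the former path, so those on $Q$ appear on the latter, in order of index. Thus $Q$ visits its nodes from the list $y_0,\dots,y_m,a$ in a cyclic shift of the listed order.

By \eqref{eq:stuck}, $Q$ has the order $y_i,y_{i+1},a$ or the order $y_{i+1},a,y_i$. In both, $y_{i+1}$ precedes $a$, so the shift leaves the block $y_{i+1},\dots,y_m,a$ unbroken.
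\end{proof}

Now sweep $y_{i+1},\dots,y_m,a$ in $\cF$. By the claim, a swap changes a path $Q$ only inside $Q[y_{i+1},a]$, and leaves the nodes of $T$ on $Q$ in the same order. Hence \eqref{eq:stuck} and the claim remain true throughout, and $P[a,y_i]$ never changes. By $(\dagger)$, any two consecutive nodes of the list lie on a path together with $T$, so by the claim the sweep is never stuck. It ends with a path $P'\in\cF$ that visits $y_{i+1},\dots,y_m,a$ in order.

The path $P'$ also contains $y_i$, either before $y_{i+1}$ or after $a$. In the first case, $P[a,y_i]\cup P'[y_i,a]$ contains $W$, which is outcome~2. In the second case, swap $P[a,y_i]$ and $P'[a,y_i]$ (unless $P=P'$). Then $P'$ contains $W$, which is outcome~1.

Finally, we count swaps. The unused sweep of Step~1 has fewer than $|W|$ stages. The remaining stages each collect a different node of $W$, and there is at most one swap at the end. The total is at most $2|W|$, so $(\dagger)$ was available every time we used it. \qed

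\begin{proof}[Proof of Corollary~\ref{cor:spc}]
We use a counting argument from \cite{AKMR19,AmW20}. Let $\cR$ be a solution and $W$ its set of max-congestion nodes. After any swaps, $\cR$ is still a solution with the same set $W$. Each node of $W$ is missed by exactly $d$ paths, so at most $6d<k$ paths miss one of any six given nodes of $W$. Hence $(\dagger)$ always holds, and Theorem~\ref{thm:gen} applies.
\end{proof}

\begin{thebibliography}{AKMR19}

\bibitem[AKMR19]{AKMR19}
Saeed Akhoondian Amiri, Stephan Kreutzer, D\'aniel Marx, and Roman Rabinovich.
\newblock Routing with congestion in acyclic digraphs.
\newblock {\em Information Processing Letters}, 151, 2019.

\bibitem[AkW23]{AkW23}
Shyan Akmal and Nicole Wein.
\newblock A local-to-global theorem for congested shortest paths.
\newblock In {\em ESA 2023}, volume 274 of {\em LIPIcs}, pages 8:1--8:17, 2023. arXiv:2211.07042.

\bibitem[Ami26]{Ami26}
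Saeed Amiri.
\newblock Directed $k$ disjoint shortest paths is polynomial for every fixed $k$.
\newblock arXiv:2611.36595, 2026.

\bibitem[AmW20]{AmW20}
Saeed Akhoondian Amiri and Julian Wargalla.
\newblock Disjoint shortest paths with congestion on DAGs.
\newblock arXiv:2008.08368, 2020.

\bibitem[CQW26]{CQW26}
Yang Cao, Haoran Qi, and Hanzhi Wang.
\newblock Directed $k$-disjoint shortest paths in polynomial time.
\newblock arXiv:2611.34013, 2026.

\bibitem[CW99]{CW99}
Lenore Cowen and Christopher G. Wagner.
\newblock Compact roundtrip routing for digraphs.
\newblock In {\em SODA 1999}, pages 885--886, 1999.

\bibitem[LRS26]{LRS26}
William Lochet, M. S. Ramanujan, and Saket Saurabh.
\newblock Directed disjoint shortest paths via guillotine cuts.
\newblock arXiv:2611.36548, 2026.

\bibitem[Men28]{Men28}
Karl Menger.
\newblock Untersuchungen \"uber allgemeine Metrik.
\newblock {\em Mathematische Annalen}, 100:75--163, 1928.

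\bibitem[Sza17]{Sza17}
P\'eter G. N. Szab\'o.
\newblock A new proof for the characterization of linear betweenness structures.
\newblock arXiv:1707.00659, 2017.

\end{thebibliography}

\appendix

\section{Counterexample to the Endpoint Clause for Whole Paths}\label{app:counter}

Let $G$ be the directed cycle on $\mathbb{Z}_{12}$ and let $W=V(G)$. Let $\cR$ consist of the twelve paths $i,i+1,\dots,i+10$. Every set of 11 nodes lies on one of them. Paths between given nodes are unique, so subpath swaps change nothing.

No path of $\cR$ contains $W$. Also, the path starting at $i$ ends at $i+10$, while the path starting at $i+10$ ends at $i+8\ne i$. So no two paths of $\cR$ have opposite endpoints. This is why outcome~2 of Theorem~\ref{thm:gen}, and of \cite[Lemma 2.8]{AkW23}, has to refer to subpaths.

\section{The Best Constant in Theorem~\ref{thm:main}}\label{app:four}

Nothing in the main text depends on this appendix.

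\begin{theorem}\label{thm:four}
Theorem~\ref{thm:main} remains true with 4 in place of 6, and is false with 3.
\end{theorem}

\paragraph*{Three Nodes Do Not Suffice}
Take the graph on $\mathbb{Z}_4$ with unit-weight edges $(i,i+1)$ and $(i,i+2)$. Each triple of nodes forms a shortest path $i,i+1,i+3$. However, all distances are at most 2 and all roundtrip distances are at most 3, so no shortest path or shortest roundtrip visits four nodes.

\paragraph*{Four Nodes Suffice}
Suppose every set of at most 4 nodes lies on a shortest path. As in Section~\ref{sec:strong}, assume $G$ is strongly connected. Let $a,b$ be a farthest pair of $V(G)$, and put $A=I(a,b)$ and $B=I(b,a)$. The Closing Lemma gives $A\cup B=V(G)$.

By \emph{splicing} we mean replacing a subpath of a shortest path by another shortest path with the same ends. Write $u<v$ if some shortest $ab$-path visits $u$ before $v$, and $u\prec v$ if some shortest $ba$-path does. By splicing, these are strict partial orders on $A$ and $B$. Two distinct nodes of $A$ \emph{$A$-clash} if they are incomparable under $<$, and \emph{$B$-clashes} are defined likewise using $B$ and $\prec$. The nodes $a$ and $b$ take part in no clashes. By Observation~\ref{obs:int}(ii), it is enough to cover $V(G)$ by a subset of $A$ with no $A$-clash and a subset of $B$ with no $B$-clash.

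There are two symmetries. \emph{Exchange} of $a$ and $b$ interchanges $(A,<)$ and $(B,\prec)$. \emph{Reversal} of all edges, combined with exchange, preserves $A$ and $B$ and reverses both orders. We use the following facts about an $A$-clash $u,v$, along with their analogues for $B$-clashes.
\begin{enumerate}
\item[(F1)] If $p<u,v$, then no shortest path visits $p$ before both $u$ and $v$. If $u,v<q$, then no shortest path visits $q$ after both. Otherwise, splicing would make $u$ and $v$ comparable. In particular, this applies to $p=a$ and $q=b$.
\item[(F2)] The nodes $u,v$ do not $B$-clash, and at least one of them is in $B$. Indeed, a shortest path through $a,b,u,v$ must be backward by Observation~\ref{obs:int}(i), whereas a $B$-clash would force it to be forward. If $u,v\notin B$, the Closing Lemma would put both on a shortest $ab$-path.
\end{enumerate}

Call $(x,y,z)$ a \emph{double clash} if $x,y$ $A$-clash and $y,z$ $B$-clash. By (F2), these three nodes are distinct.

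\begin{claim}\label{claim:inside}
No double clash $(x,y,z)$ lies inside $A\cap B$.
\end{claim}

\begin{proof}
Suppose one does. By (F2), $y,z$ are comparable under $<$, the nodes $x,y$ are comparable under $\prec$, and $x,z$ are comparable under at least one order. By exchange, assume that this order is $<$. By reversal, assume $z<y$. Then $z<x$, since $x<z$ would give $x<y$.

Let $Q$ be a shortest path through $b,x,y,z$. If $z$ preceded $b$, then $x,y\in I(z,b)$ would both follow $z$, contrary to (F1). So $z$ follows $b$. Two more uses of (F1) show that $y$ precedes $b$, and then that $x$ follows $b$. Thus $\dist(y,x)>\dist(b,x)$, which rules out $y\prec x$, so $x\prec y$. If $z$ preceded $x$ on $Q$, splicing would give $z\prec x\prec y$. Hence $Q$ has the order $y,b,x,z$.

We have shown that $z<x,y$ implies both $x\prec y,z$ and $\dist(y,x)<\dist(y,z)$. By exchange, $x\prec y,z$ implies $\dist(y,z)<\dist(y,x)$, a contradiction.
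\end{proof}

\begin{claim}\label{claim:outside}
Let $(x,y,z)$ be a double clash with $x\notin B$. Then $z\in A$. Moreover, either $x,y<z$, or else $z<x,y$ and $b\in I(x,a)$ and $a\in I(y,x)$.
\end{claim}

\begin{proof}
A shortest path through $a,b,x,y$ is backward, so it has the order $x,b,y,a$ or $b,y,a,x$. By reversal, it suffices to derive the second alternative from the order $x,b,y,a$. This order gives $B\subseteq I(x,a)$. As $x\in A$, it also gives $\rt(a,x)=\rt(a,b)$, so $a,x$ is a farthest pair.

Let $Q$ be a shortest path through $a,x,y,z$. If $x$ preceded $a$, then so would $y,z\in I(x,a)$, contrary to (F1). So $x$ follows $a$. By (F1), $y$ precedes $a$, and then $z$ follows $a$. If $z$ followed $x$, the Closing Lemma for $a,x$ would give a shortest $xa$-path through $y$ and $z$, contrary to (F1). Hence $Q$ has the order $y,a,z,x$, which gives $a\in I(y,x)$, $z\in A$ and $z<x$. Finally, $y,z$ are comparable under $<$ by (F2), and $y<z$ would give $y<x$, so $z<y$.
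\end{proof}

Let $Y$ consist of the nodes outside $A$, together with the nodes that $A$-clash with some node outside $B$. By (F2), $Y\subseteq B$.

\begin{claim}\label{claim:forced}
No two nodes of $Y$ $B$-clash.
\end{claim}

\begin{proof}
Suppose $y,z\in Y$ do. By (F2) we may assume $y\in A$, so $y$ $A$-clashes with some $x\notin B$. Claim~\ref{claim:outside} gives $z\in A$, so $z$ $A$-clashes with some $w\notin B$. The pairs $(x,y)$ and $(w,z)$ now play the same role, so by (F2) we may assume $z<y$.

Applying Claim~\ref{claim:outside} to $(x,y,z)$ gives $z<x$, $b\in I(x,a)$ and $a\in I(y,x)$. Applying it to $(w,z,y)$ gives $w<y$. The nodes $w,x$ do not $A$-clash by (F2), and $x\le w$ would give $z<w$, so $w<x$.

Consider which of $w,x,y,z$ comes first on a shortest path through all four. By (F1), it is neither $w$ nor $z$. If it is $x$, then since $y,z\in I(x,a)$, splicing gives a shortest path visiting $a$ after both $y$ and $z$. If it is $y$, then since $w,z\in I(a,x)\subseteq I(y,x)$, splicing gives a shortest path visiting $x$ after both $w$ and $z$. Both contradict (F1).
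\end{proof}

By exchange, there is a corresponding set $X\subseteq A$ with no $A$-clash. A node outside $X\cup Y$ lies in $A\cap B$ and clashes only with nodes of $A\cap B$. By Claim~\ref{claim:inside}, it takes part in no $A$-clash at all, or in no $B$-clash at all. Add it to $X$ in the first case and to $Y$ in the second. The resulting sets give the required cover, which proves Theorem~\ref{thm:four}. \qed

\end{document}
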